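# A Short Construction of Schmüdgen's Covariant Differential Calculi on Quantum Homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Z$ be the subalgebra of a coquasitriangular Hopf algebra generated by one row of a matrix corepresentation and one row of its contragredient. Schmüdgen constructed an inner left-covariant first order differential calculus on $\mathcal Z$ and determined its commutation rules and its left module relations. We give a short proof of this result under the original assumptions. The differentiation is realized as the commutator with one vector in a direct sum of two bimodules, and the four commutation rules become cases of a single identity.

## 0 Introduction

Woronowicz's theory [W] describes the left-covariant first order differential calculi (FODC) on a Hopf algebra $\mathcal A$; see also [KS], Chapter 14. Schmüdgen [S] restricted such calculi to quantum homogeneous spaces generated by rows of corepresentations. His central result is [S], Proposition 4. It concerns the algebra $\mathcal Z$ generated by a row of $\mathbf u$ and a row of $\mathbf u^c$, the main example being the quantum sphere $GL_q(N)/GL_q(N-1)$. For the spheres, Welk [We] had found right-covariant versions of these calculi by solving the equations for the coefficients of a general ansatz.

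The proof in [S] is the only one we know in the general setting. It obtains the calculus from a criterion for quantum tangent spaces, finds dual bases, and derives the commutation rules of the invariant forms. Each of the four relations between generators and differentials then needs its own R-matrix computation, of which two are printed. Innerness is a further verification.

We begin with innerness and *define* $\mathrm d$ as a commutator. The differential of a generator $z_i$ then has the form
$$\mathrm dz_i=\kappa\,\xi_i+z_i\tau ,$$
where $\kappa$ is a number and $\tau$ does not depend on $i$. By the defining property of the universal r-form, the same matrix governs the commutation of the vectors $\xi_i$ and of the elements $z_i$ with $\mathcal A$. So the only term to evaluate is a twisted commutator with $\tau$. This gives all four relations at once, and the same formula for $\mathrm dz_i$ gives the left module relations.

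Defining a calculus by a commutator goes back to Woronowicz [W] and, with L-functionals, to Jurčo [J]; see [MT] for a general account of inner calculi. The closest work is that of Hermisson [H], Section 3, who applies this method to quantum homogeneous spaces. Our Lemma 1 is a variant of identities found there. His theorem produces calculi that are free on the differentials of the generators, and he notes that its nondegeneracy assumption fails for the Vaksman–Soibelman spheres. What we add is the use of two bimodules together with the above splitting of $\mathrm dz_i$. The calculi and the results are Schmüdgen's, but no result of [S] or [H] enters our proofs.

Section 1 fixes notation and proves the one lemma we need. Section 2 illustrates it on a single row and is not used later. Section 3 proves the main result, with two misprints in its statement corrected. Section 4 specializes to the quantum spheres.

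## 1 Preliminaries

Let $\mathcal A$ be a complex Hopf algebra with a universal r-form $\mathbf r$. Thus $\mathbf r$ is a bilinear form on $\mathcal A$ with a convolution inverse $\bar{\mathbf r}$, and in Sweedler notation
$$\mathbf r(aa',b)=\mathbf r(a,b_{(1)})\,\mathbf r(a',b_{(2)}),\qquad \mathbf r(a,bb')=\mathbf r(a_{(1)},b')\,\mathbf r(a_{(2)},b),\tag{1}$$
$$\mathbf r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,\mathbf r(a_{(2)},b_{(2)}).\tag{2}$$
We use the following standard facts ([KS], Section 10.1). The antipode $S$ is bijective, $\bar{\mathbf r}_{21}(a,b):=\bar{\mathbf r}(b,a)$ is again a universal r-form, and
$$\mathbf r(1,a)=\varepsilon(a),\qquad \bar{\mathbf r}(a,b)=\mathbf r(Sa,b),\qquad \mathbf r(Sa,Sb)=\mathbf r(a,b).\tag{3}$$
For a functional $f$ put $S(f)=f\circ S$ and $f\triangleright a=a_{(1)}f(a_{(2)})$. The convolution product satisfies $(fg)(a)=f(g\triangleright a)$ and $fg\triangleright a=f\triangleright(g\triangleright a)$.

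Let $\mathcal B\subseteq\mathcal A$ be a unital subalgebra with $\Delta(\mathcal B)\subseteq\mathcal A\otimes\mathcal B$. A *FODC* on $\mathcal B$ is a $\mathcal B$-bimodule $\Gamma$ with a derivation $\mathrm d:\mathcal B\to\Gamma$ such that $\Gamma=\mathcal B\cdot\mathrm d\mathcal B$. It is *left-covariant* if the map $\Phi(a\,\mathrm db)=a_{(1)}b_{(1)}\otimes a_{(2)}\mathrm db_{(2)}$ is well defined. A form $\theta$ is *left-invariant* if $\Phi(\theta)=1\otimes\theta$, and $\Gamma$ is *inner* if $\mathrm d$ is the commutator with a left-invariant $\theta\in\Gamma$. A left-covariant FODC on $\mathcal A$ *induces* the left-covariant FODC $\mathcal B\cdot\mathrm d\mathcal B$ on $\mathcal B$.

A left-covariant FODC on $\mathcal A$ has the finite-dimensional *quantum tangent space* $\mathcal T$ if
$$\mathrm da=\sum\nolimits_k(f_k\triangleright a)\,m_k,\qquad a\in\mathcal A,\tag{4}$$
where $\{f_k\}$ is a basis of $\mathcal T$ and $\{m_k\}$ is a free left module basis of left-invariant forms. By (4) and the Leibniz rule, $\mathcal T$ determines the calculus up to isomorphism. We write $\omega(a)=S(a_{(1)})\,\mathrm da_{(2)}$.

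Conversely, let $\mathrm d$ be a derivation of the form (4) into any $\mathcal A$-bimodule with a finite free left basis $\{m_k\}$, the $f_k$ being possibly dependent. Then $\mathcal A\cdot\mathrm d\mathcal A$ is the left-covariant FODC with quantum tangent space $\operatorname{Lin}\{f_k\}$. Indeed, after a scalar change of basis the nonzero $f_k$ are independent. Since $\omega(a)=\sum_kf_k(a)m_k$, the corresponding $m_k$ lie in $\mathcal A\cdot\mathrm d\mathcal A$ and form a basis of it. The required map is $\Phi(am_k)=a_{(1)}\otimes a_{(2)}m_k$.

Now fix an $n\times n$ matrix corepresentation $\mathbf u=(u^i_j)$, with contragredient $(\mathbf u^c)^i_j=S(u^j_i)$. As in [S], put
$$x_i=u^i_n,\qquad y_i=S(u^n_i),\qquad l^{+i}_{\ j}=\mathbf r(\cdot,u^i_j),\qquad l^{-i}_{\ j}=\bar{\mathbf r}(u^i_j,\cdot),$$
$$\hat R^{ji}_{km}=\mathbf r(u^i_k,u^j_m),\qquad(\hat R^{-1})^{ij}_{km}=\bar{\mathbf r}(u^i_m,u^j_k),\qquad(\grave R^-)^{ij}_{km}=\bar{\mathbf r}(u^j_k,S^2u^m_i).$$

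We treat the $x_i$ and the $y_i$ together. The letters $p,t$ denote signs, read as $\pm1$ in powers of numbers. Set
$$(w_+,\mathbf r_+)=(\mathbf u,\bar{\mathbf r}_{21}),\qquad(w_-,\mathbf r_-)=(\mathbf u^c,\mathbf r),$$
$$z^p_i=(w_p)^i_n,\qquad(L_p)^i_j=\mathbf r_p\big(\cdot,(w_p)^i_j\big).$$
Thus $z_i^+=x_i$ and $z_i^-=y_i$. By (3), the numbers $(C_{pt})^{ij}_{km}:=(L_p)^i_m\big((w_t)^j_k\big)$ are
$$\begin{aligned}(C_{++})^{ij}_{km}&=(\hat R^{-1})^{ij}_{km},&\qquad(C_{--})^{ij}_{km}&=\hat R^{mk}_{ji},\\ (C_{+-})^{ij}_{km}&=\hat R^{ki}_{mj},&(C_{-+})^{ij}_{km}&=(\grave R^-)^{ij}_{km}.\end{aligned}\tag{5}$$

The basic assumptions of [S] fall into two groups:

* **(A$_+$)** $l^{-m}_{\ n}=0$ for $m<n$, and $l^{-n}_{\ i}(u^j_n)=0$ for $i\ne j$.
* **(A$_-$)** $l^{+n}_{\ m}=0$ for $m<n$, and $l^{+i}_{\ n}(u^n_j)=0$ for $i\ne j$. Moreover $S(l^{\pm n}_{\ n})=l^{\mp n}_{\ n}$, and $S^2(u^i_j)=\gamma_i\gamma_j^{-1}u^i_j$ for some nonzero numbers $\gamma_i$.

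We have $(L_+)^i_j=l^{-i}_{\ j}$. By (3), $(L_-)^n_i(y_j)=l^{+i}_{\ n}(u^n_j)$, and under (A$_-$) also $(L_-)^i_j=\gamma_j\gamma_i^{-1}S(l^{+j}_{\ i})$. Hence, for either sign, (A$_p$) implies
$$(L_p)^m_n=0\ \ (m<n),\qquad(L_p)^n_n=l^{-n}_{\ n},\qquad(L_p)^n_i(z^p_j)=0\ \ (i\ne j).\tag{6}$$

Fix $p$ and omit it from the notation. By (1), $(L^i_j)$ is a matrix representation of the algebra $\mathcal A$. In particular, (6) makes $l^{-n}_{\ n}$ a character. For any character $g$, the matrix $(L^i_jg)$ is also a representation. So the free left $\mathcal A$-module with basis $e_1,\dots,e_n$ becomes a bimodule $M_p(g)$ under
$$e_i\,a=\sum\nolimits_j(L^i_jg\triangleright a)\,e_j.\tag{7}$$
The matrix $w$ has the inverse $(S(w^i_j))$. Therefore the vectors $\xi_i:=\sum_jw^i_je_j$ form another free left basis, and the elements $\tilde z_j:=S(w^n_j)$ satisfy
$$\sum\nolimits_j\tilde z_j\xi_j=e_n,\qquad\sum\nolimits_j\tilde z_jz_j=1.\tag{8}$$

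**Lemma 1.** *Assume* (A$_p$) *and put $\Psi^i_m(a)=L^i_m(a_{(1)})\,(g\triangleright a_{(2)})$. For all $a\in\mathcal A$,*
$$\xi_i\,a=\sum\nolimits_m\Psi^i_m(a)\,\xi_m,\qquad z_i\,(l^{-n}_{\ n}g\triangleright a)=\sum\nolimits_m\Psi^i_m(a)\,z_m.$$

**Proof.** Condition (2) for $\mathbf r_p$ and the elements $g\triangleright a$ and $w^i_j$ reads
$$\sum\nolimits_m\Psi^i_m(a)\,w^m_j=\sum\nolimits_mw^i_m\,(L^m_jg\triangleright a).$$
For the first formula, multiply by $e_j$ and sum over $j$. For the second, take $j=n$ and use (6). $\square$

## 2 Quantum spaces generated by one row

We keep $p$ fixed and assume (A$_p$). Let $\mathcal B$ be the unital algebra generated by the $z_i$, and put $\mu=L^n_n(z_n)$. The remaining assumption of [S], Propositions 2 and 3, is that
$$\lambda:=\mu^2-1\neq0\qquad\text{and}\qquad\mu\,L^n_s(z_s)=\lambda\quad(s<n).$$
There $\lambda$ is called $\alpha$ for $p=+$ and $\beta$ for $p=-$. In $M_p(l^{-n}_{\ n})$ define $\mathrm da=\lambda^{-1}(e_na-ae_n)$. By (4) and (7), the quantum tangent space is spanned by $(l^{-n}_{\ n})^2-\varepsilon$ and the $L^n_sl^{-n}_{\ n}$, $s<n$, as in [S].

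**Proposition 2.** *The induced FODC on $\mathcal B$ has the free left basis $\mathrm dz_1,\dots,\mathrm dz_n$, and*
$$\mathrm dz_i\cdot z_j=\mu\sum\nolimits_{k,m}(C_{pp})^{ij}_{km}\,z_k\,\mathrm dz_m.$$
*For $z\in\mathcal B$ we have $\mathrm dz_i\cdot z=\sum_m\Psi^i_m(z)\,\mathrm dz_m$ and $\mathrm dz=\lambda^{-1}\big(\omega(z_n)z-z\,\omega(z_n)\big)$.*

**Proof.** By (6), $l^{-n}_{\ n}\triangleright z_j=\mu z_j$, and (7) gives $e_nz_j=\lambda\xi_j+z_je_n$. Hence $\mathrm dz_j=\xi_j$, and $\omega(z_n)=e_n$ by (8). The commutation rules are now the first formula of Lemma 1. Together with the Leibniz rule they show that the $\mathrm dz_j$ generate the left module. $\square$

## 3 Quantum spaces generated by two rows

Let $\mathcal Z$ be the algebra generated by all $x_i$ and $y_i$. Let $Z$ be a character of $\mathcal A$ (called $Z_n$ in [S]), and put $c=l^{+n}_{\ n}(u^n_n)$ and $\delta=Z(u^n_n)$. The assumptions of [S], Section 4, are (A$_+$), (A$_-$) and the following:

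* **(B1)** $S(l^{+i}_{\ n})(u^j_n)=l^{-n}_{\ i}(S^{-1}u^n_j)=0$ for $(i,j)\ne(n,n)$.
* **(B2)** The numbers $\gamma=(l^{-n}_{\ s}l^{+n}_{\ n})(u^s_n)$ and $\zeta=(l^{-n}_{\ n}l^{+s}_{\ n})(u^n_s)$ are nonzero and independent of $s<n$.
* **(B3)** $l^{+n}_{\ n}(u^j_n)=l^{-n}_{\ n}(u^n_j)=Z(u^j_n)=Z^{-1}(u^n_j)=0$ for $j<n$.
* **(B4)** $\delta\ne1$.

Take the character $g=l^{+n}_{\ n}Z$, so that $l^{-n}_{\ n}g=Z$. We mark the objects belonging to $M_p(g)$ by the sign $p$. In the bimodule $M_+(g)\oplus M_-(g)$ define
$$e=e^+_n+e^-_n,\qquad\mathrm da=ea-ae.\tag{9}$$
By (7), this derivation has the form (4). So $\Gamma_1:=\mathcal A\cdot\mathrm d\mathcal A$ is the left-covariant FODC with quantum tangent space
$$\operatorname{Lin}\{\,l^{-n}_{\ s}l^{+n}_{\ n}Z,\ \ S(l^{+s}_{\ n})l^{+n}_{\ n}Z,\ \ Z-\varepsilon\ ;\ s<n\,\}.$$
This is the space $\mathcal T_1^{\mathcal Z}$ by which $\Gamma_1$ is defined in [S]. Let $\Gamma_1^{\mathcal Z}$ be the induced FODC on $\mathcal Z$, and put $\theta_n=\omega(u^n_n)$ and $\eta_n=\omega(S^{-1}u^n_n)$.

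**Proposition 3** ([S], Proposition 4). (i) *The following relations hold in $\Gamma_1^{\mathcal Z}$, with summation over $k,m$:*
$$\begin{aligned}
\mathrm dx_i\cdot x_j&=c\delta\sum(\hat R^{-1})^{ij}_{km}\,x_k\,\mathrm dx_m+(\delta-\gamma\delta-1)\,x_i(\mathrm dx_j-x_j\theta_n),\\
\mathrm dy_i\cdot y_j&=(c\delta)^{-1}\sum\hat R^{mk}_{ji}\,y_k\,\mathrm dy_m+(\delta^{-1}-\zeta\delta^{-1}-1)\,y_i(\mathrm dy_j-y_j\eta_n),\\
\mathrm dx_i\cdot y_j&=(c\delta)^{-1}\sum\hat R^{ki}_{mj}\,y_k\,\mathrm dx_m+(\delta-1)\,x_i(\mathrm dy_j-y_j\eta_n),\\
\mathrm dy_i\cdot x_j&=c\delta\sum(\grave R^-)^{ij}_{km}\,x_k\,\mathrm dy_m+(\delta^{-1}-1)\,y_i(\mathrm dx_j-x_j\theta_n).
\end{aligned}$$

(ii) *The left $\mathcal Z$-module $\Gamma_1^{\mathcal Z}$ is generated by the $\mathrm dx_i$ and $\mathrm dy_i$. For $a_i,b_i\in\mathcal Z$, we have $\sum_i(a_i\,\mathrm dx_i+b_i\,\mathrm dy_i)=0$ if and only if*
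$$a_j=\Big(\sum_ia_ix_i\Big)y_j,\qquad b_j=\gamma_j\gamma_n^{-1}\Big(\sum_ib_iy_i\Big)x_j\qquad(j=1,\dots,n),\tag{10}$$
$$\sum_ia_ix_i=\delta^{-1}\sum_ib_iy_i.\tag{11}$$

(iii) *The calculus $\Gamma_1^{\mathcal Z}$ is inner. It contains the left-invariant form $\theta_n=-\delta\eta_n$, and*
$$\mathrm dz=(\delta-1)^{-1}(\theta_nz-z\theta_n),\qquad z\in\mathcal Z.$$

**Proof.** We first evaluate (9) on the generators. For $\chi=l^{+n}_{\ n}$ or $\chi=Z$, assumption (B3) says that $\chi(x_j)=\chi(y_j)=0$ for $j<n$. Since $\sum_jy_jx_j=1$, we get $\chi(y_n)\chi(x_n)=1$. Thus
$$Z\triangleright z^t_j=\delta^tz^t_j,\qquad g\triangleright z^t_j=(c\delta)^tz^t_j.\tag{12}$$
Let $s<n$. As $y_k$ is a multiple of $S^{-1}u^n_k$, assumption (B1) gives $(L_p)^n_s(z^t_k)=0$ for $p\ne t$. By (B2) and (B3), $\gamma=c\,(L_+)^n_s(x_s)$ and $\zeta=c^{-1}(L_-)^n_s(y_s)$. With (6) and (12), this says
$$\big((L_p)^n_s\,g\big)(z^t_k)=\kappa_p\,\delta_{pt}\,\delta_{sk},\qquad\text{where }\ \kappa_+=\gamma\delta,\quad\kappa_-=\zeta\delta^{-1}.$$
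Here $\delta$ with two lower indices is the Kronecker symbol. Consequently (7) gives
$$e^p_nz^t_j-\delta^tz^t_je^p_n=\delta_{pt}\,h^t_j,\qquad h^t_j:=\kappa_t\sum_{s<n}(w_t)^j_s\,e^t_s=\kappa_t(\xi^t_j-z^t_je^t_n).\tag{13}$$
Summing over $p$, we obtain
$$\mathrm dz^t_j=h^t_j+z^t_j\vartheta_t,\qquad\vartheta_t:=(\delta^t-1)e.\tag{14}$$

(iii): By (8) we have $\sum_j\tilde z^t_jh^t_j=0$, so $\omega(z^t_n)=\sum_j\tilde z^t_j\,\mathrm dz^t_j=\vartheta_t$. Since $S^{-1}u^n_n=y_n$, this means
$$\theta_n=\vartheta_+=\sum\nolimits_jy_j\,\mathrm dx_j,\qquad\eta_n=\vartheta_-=\sum\nolimits_j\gamma_j\gamma_n^{-1}x_j\,\mathrm dy_j.\tag{15}$$
So $\theta_n=(\delta-1)e=-\delta\eta_n$ lies in $\Gamma_1^{\mathcal Z}$, and the assertion is the definition (9).

(i): Put $\tau_p=(\delta^p-1)e-\kappa_pe^p_n$. Then (14) reads $\mathrm dz^p_i=\kappa_p\xi^p_i+z^p_i\tau_p$. The two formulas of Lemma 1 give, for every $a\in\mathcal A$,
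$$\mathrm dz^p_i\cdot a-\sum\nolimits_m(\Psi_p)^i_m(a)\,\mathrm dz^p_m=z^p_i\big(\tau_p\,a-(Z\triangleright a)\,\tau_p\big).\tag{16}$$
Take $a=z^t_j$. By (12) and (13), this becomes
$$\mathrm dz^p_i\cdot z^t_j=(c\delta)^t\sum\nolimits_{k,m}(C_{pt})^{ij}_{km}\,z^t_k\,\mathrm dz^p_m+(\delta^p-1-\kappa_p\delta_{pt})\,z^p_ih^t_j.$$
Since $h^t_j=\mathrm dz^t_j-z^t_j\vartheta_t$, these are the four relations, by (5) and (15).

(ii): By (i) and (15), the left $\mathcal Z$-span of the $\mathrm dz^p_i$ is stable under right multiplication by $\mathcal Z$. By the Leibniz rule it contains $\mathrm d\mathcal Z$, so it equals $\Gamma_1^{\mathcal Z}$.

Write $a^+_i=a_i$, $a^-_i=b_i$ and $A_p=\sum_ia^p_iz^p_i$. By (14),
$$\sum\nolimits_{p,i}a^p_i\,\mathrm dz^p_i=\sum\nolimits_{p,i}a^p_ih^p_i+(\delta-1)(A_+-\delta^{-1}A_-)\,e.$$
The $h^p_i$ involve only the basis vectors $e^p_s$ with $s<n$. So the left side vanishes if and only if both terms on the right do. The second vanishes exactly when (11) holds, because $\delta\ne1$. By (13) and (8), the first equals
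$$\sum\nolimits_{p,j}\kappa_p\,(a^p_j-A_p\tilde z^p_j)\,\xi^p_j.$$
The $\xi^p_j$ form a free basis and $\kappa_p\ne0$. So this term vanishes exactly when $a^p_j=A_p\tilde z^p_j$ for all $p,j$, which is (10). $\square$

**Remarks.** 1.) The arXiv text of [S] has $\sum_ib_ix_i$ in the second equation of (10), and $c$ in place of $\delta^{-1}$ in (11). Both are misprints, as its own assertion (iii) shows. The relation $\theta_n+\delta\eta_n=0$ has the coefficients $a_j=y_j$ and $b_j=\delta\gamma_j\gamma_n^{-1}x_j$. Here $\sum_ia_ix_i=1$ and $\sum_ib_iy_i=\delta$, which forces the constant in (11). Applying $Z$ to the printed equation $b_n=(\sum_ib_ix_i)x_n$ would give $\delta^2=1$.

2.) After its Proposition 4, [S] lists the commutation rules of three further calculi $\Gamma_2^{\mathcal Z},\Gamma_3^{\mathcal Z},\Gamma_4^{\mathcal Z}$. The same argument covers them. Take $(\nu_+,\nu_-)=(1,0),(0,1),(0,0)$, respectively, and replace $M_p(g)$ by $M_p(l^{+n}_{\ n}Z^{\nu_p})$. Add a free summand $\mathcal Ae_0$ with $e_0a=(Z\triangleright a)e_0$, and let $\mathrm d$ be the commutator with $e_0+e^+_n+e^-_n$. By (4) and (7), this gives the quantum tangent spaces used in [S]. Put
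$$\kappa_+=\gamma\delta^{\nu_+},\qquad\kappa_-=\zeta\delta^{-\nu_-},\qquad e=e_0+\nu_+e^+_n+\nu_-e^-_n.$$
Then (13) holds with $\delta^{t\nu_p}$ in place of $\delta^t$, formulas (14) and (15) are unchanged, and (16) holds with $Z^{\nu_p}$ in place of $Z$. Since $ez^t_j=\delta^tz^t_je+\nu_th^t_j$, we obtain
$$\begin{aligned}\mathrm dz^p_i\cdot z^t_j={}&(c\delta^{\nu_p})^t\sum\nolimits_{k,m}(C_{pt})^{ij}_{km}\,z^t_k\,\mathrm dz^p_m+\big(\nu_t(\delta^p-1)-\kappa_p\delta_{pt}\big)\,z^p_ih^t_j\\&+(1-\nu_p)(\delta^p-1)\,z^p_iz^t_j\vartheta_t.\end{aligned}$$
This agrees with the lists in [S], except that the last term is missing there when $\nu_p=\nu_t=0$. Terms of this form do occur in the calculi $\tilde\Gamma'_\lambda$ of [We].

## 4 Application to the quantum spheres

Let $\mathcal A=\mathcal O(GL_q(N))$ with $q\ne0,\pm1$, and let $\mathbf u$ be the fundamental corepresentation. Take $Z=(l^{-N}_{\ N})^2$. As recorded in [S], Section 5, the assumptions of our Section 3 hold with
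$$n=N,\qquad c=q,\qquad\gamma=1-q^2,\qquad\zeta=1-q^{-2},\qquad\delta=q^{-2}.$$
In particular $\delta^{-1}\ne c$, so the correction in (11) matters in this example.

Here $\kappa_p=\delta^p-1$, and (14) takes the form
$$\mathrm dx_i=(q^{-2}-1)(\xi^+_i+x_ie^-_N),\qquad\mathrm dy_i=(q^2-1)(\xi^-_i+y_ie^+_N).$$
Thus $\tau_p$ lies in the opposite summand $M_{-p}(g)$. By (13), the right side of (16) vanishes for $a=z^p_j$. This explains why, for this distinguished calculus, the relations for $\mathrm dx_i\cdot x_j$ and $\mathrm dy_i\cdot y_j$ consist of their R-matrix terms alone.
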